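\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\isdef}{\triangleq}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openproblem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Ergodicity of surjective cellular automata subject to noise:\\
a proof without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marcovici, Sablik and Taati proved that a surjective cellular automaton
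perturbed by positive additive noise drives every shift-invariant measure to the
uniform Bernoulli measure. The assumption of shift-invariance was later removed
by Taati, and the result was generalized by Marcovici and Taati. All three
proofs use entropy.

We give a short self-contained proof whose main step is one application of
H\"older's inequality to a sum of squared Fourier coefficients. It works in
every dimension and for every initial measure. It also gives the best
exponential rate valid for all surjective cellular automata with a given
additive noise.

\medskip\noindent
\emph{Keywords:} surjective cellular automata, noise, ergodicity,
$\chi^2$-distance, H\"older's inequality

\smallskip\noindent
\emph{MSC2020:} 60K35; 37B15; 60J05
\end{abstract}

\section{Introduction}

A \emph{cellular automaton} (CA) acts on arrays of symbols indexed by $\ZZ^d$.
At each step, every site reads the symbols around it and computes a new symbol
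by a fixed rule. If independent random errors corrupt the results, we obtain a
\emph{probabilistic cellular automaton} (PCA). Such a system is called
\emph{ergodic} when its distribution tends to a limit that does not depend on
how it was started. An ergodic system cannot store data for long, so ergodicity
is an obstacle to reliable computation. The case of surjective CA is of special
interest, since it contains the reversible CA, which model computation without
erasure.

Marcovici, Sablik and Taati~\cite{MST} studied several families of noisy CA.
The broadest family that they treat at arbitrarily low noise is that of
surjective CA, and we regard the corresponding result as their main theorem.

\begin{quote}
\textbf{Theorem 4.1 of~\cite{MST}.}
\emph{If $\Phi$ is a surjective CA followed by positive additive noise, then
$\Phi$ preserves the uniform Bernoulli measure $\lambda$, and the iterates
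$\mu\Phi^t$ of any shift-invariant probability measure $\mu$ converge weakly
to~$\lambda$.}
\end{quote}

\noindent
Taati~\cite{Taa} proved that the convergence holds for all $\mu$ and is
exponentially fast. Marcovici and Taati~\cite{MT} extended this to every
positive-rate PCA with an invariant Bernoulli measure. In discrete time, their
argument avoids the bootstrap step of~\cite{Taa}, and it is the simplest
earlier proof that we know.

All these proofs rest on the fact that independent noise raises the joint
entropy of a large family of dependent symbols. For noisy reversible circuits,
this idea goes back to Aharonov, Ben-Or, Impagliazzo and Nisan~\cite{ABIN}. The
estimate is built in stages: for one symbol, then for one symbol conditioned on
others, and then for many symbols by the chain rule. In~\cite{MT} it takes the
form of a strong data processing inequality for product channels. One must also
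control the effect of the noiseless dynamics on entropy, and in the end convert
an entropy bound into convergence of measures.

We replace entropy with the $\chi^2$-distance, which is a sum of squared Fourier
coefficients. Additive noise multiplies each coefficient by a known number, so a
whole window can be treated at once by H\"older's inequality. No conditioning
and no induction over sites is needed. The effect of the CA and the return to
total variation are each obtained by inserting a test function in a maximum. The
only tools taken for granted are the orthogonality of characters and the
inequalities of H\"older and Cauchy--Schwarz. In particular, we use neither the
Garden-of-Eden theorem nor any hypercontractive inequality.

The ingredients have the following origins. The plan of treating the CA and the
noise separately, and of weighing the gain from the noise against the spread of
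dependence, comes from~\cite{MST,Taa,MT}. That surjective CA preserve $\lambda$
is the balance theorem of Hedlund~\cite{Hed} and Maruoka and Kimura~\cite{MK};
we include its classical counting proof. Bounding total variation by a sum of
squared Fourier coefficients is the method of Diaconis and
Shahshahani~\cite{DS}. Our use of H\"older's inequality is a discrete-time form
of the usual passage from a heat kernel bound to a Nash-type
inequality~\cite{Cou}, and following such an inequality with a spectral gap
estimate is standard for finite Markov chains~\cite{DSC}. Fourier analysis is
applied in~\cite[Sec.~5]{MST}, after Toom et al.~\cite[Chap.~4]{Toom}, to CA that
send basis functions to basis functions. In a similar spirit, Diaconis, He and
Isaacs~\cite[Prop.~2.6]{DHI} show that inserting an invertible linear map
between the steps of the walk on the hypercube does not slow its $L^2$ mixing.
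What we add is the observation that an elementary $L^2$ estimate suffices for
all surjective CA, linear or not.

Section~\ref{sec:prelim} fixes the setting and lists the results. The whole
proof is in Section~\ref{sec:main}. Section~\ref{sec:ext}, which that proof does
not use, covers the two extensions indicated in~\cite{MST}: permutation noise
and amenable groups. Two questions are left in Section~\ref{sec:open}.

\section{Preliminaries and results}
\label{sec:prelim}

\subsection{Notation and terminology}

Let $S$ be a finite alphabet with $\abs{S}\geq2$, and let $\X\isdef S^{\ZZ^d}$.
A CA is a map $F:\X\to\X$ of the form
$(Fx)_i=f\big((x_{i+j})_{j\in\Nb}\big)$ with $\Nb\subseteq\ZZ^d$ finite.
Enlarging the neighbourhood if necessary, we take $\Nb=\{-r,\ldots,r\}^d$. A
\emph{window} is a non-empty finite set $A\subseteq\ZZ^d$. We put
$\Nb(A)\isdef A+\Nb$ and write $\Nb^t(A)$ for the $t$-th iterate of this
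operation. The sets $\Nb^t(A)$ increase with $t$, and
$\abs{\Nb^t(A)}\leq\abs{A}(2rt+1)^d$.

For $u\in S^A$, the set $[u]\isdef\{x:x_A=u\}$ is a \emph{cylinder} with
base~$A$. All measures are Borel probability measures on $\X$. We write $\mu(h)$
for $\int h\,\mathrm{d}\mu$ and $F\mu$ for the image of $\mu$ under~$F$. Under
the \emph{uniform Bernoulli measure} $\lambda$, the symbols are independent and
uniformly distributed. Logarithms are natural.

\subsection{Ergodicity}

The total variation distance on a window $A$ is
$\norm{\mu-\nu}_A\isdef\max_E\abs{\mu(E)-\nu(E)}$, where $E$ ranges over the
events determined by~$x_A$. A PCA $\Phi$ with invariant measure $\pi$ is
\emph{uniformly ergodic} if $\sup_\mu\norm{\mu\Phi^t-\pi}_A\to0$ for every
window~$A$. In that case $\mu\Phi^t\to\pi$ weakly for every~$\mu$.

\subsection{Models of noise}

For \emph{additive noise}, $S$ is an Abelian group and $q$ is a distribution
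on~$S$. The noise kernel $\Theta$ sends $x$ to $x+Z$, where the $Z_i$ are
independent with distribution~$q$. The noisy version $\Phi$ of a CA $F$ acts on
measures by $\mu\Phi=(F\mu)\Theta$. The noise is \emph{positive} if $q(a)>0$ for
all $a\in S$.

A \emph{character} of $S$ is a homomorphism $\psi$ from $S$ to the unit circle.
Put $\widehat{q}(\psi)\isdef\sum_a q(a)\psi(a)$. We shall only assume that, for
some $\rho\in(0,1)$,
\begin{equation}
\label{eq:gap}
	\abs{\widehat{q}(\psi)}\leq\rho
	\qquad\text{for every character $\psi\neq1$.}
\end{equation}
Every positive additive noise satisfies~\eqref{eq:gap}. Indeed, for each of the
finitely many $\psi\neq1$, the number $\widehat{q}(\psi)$ is an average, with
positive weights, of points of the unit circle that are not all equal.

A \emph{positive permutation noise} updates the symbols independently according
to a doubly stochastic matrix with positive entries. It appears only in
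Section~\ref{sec:ext}.

\subsection{Summary of results}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{System} & \textbf{Initial measure} & \textbf{Reference}\\
\hline\hline
Surjective CA with additive noise & Arbitrary & Thm.~\ref{thm:main}\\
\hline
Positive-rate PCA with an invariant Bernoulli measure & Arbitrary
	& Prop.~\ref{prop:bernoulli}\\
\hline
Surjective CA on an amenable group, additive noise & Shift-invariant
	& Prop.~\ref{prop:amenable}\\
\hline
\end{tabular}
\end{center}

The first row contains Theorem~4.1 of~\cite{MST}. For positive noise, the
convergence in all three rows is known~\cite{MST,Taa,MT}; our contribution is
the proof. The bound in Theorem~\ref{thm:main} has the optimal exponential rate
in time (Remark~\ref{rem:sharp}). Its dependence on the window is weaker than
in~\cite{Taa,MT}: it gives mixing time $O(\log^2L)$ for a cube of side $L$, where
those papers obtain $O(\log L)$. The theorem of~\cite{MST} asserts no rate. The
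separate results of~\cite{MST} on other families, such as nilpotent CA and CA
with a spreading symbol, are not considered here.

\section{$L^2$ method: surjective CA with additive noise}
\label{sec:main}

We measure the distance from $\lambda$ on a window by a quantity~$V$. A
surjective CA does not increase $V$, provided we let the window shrink by one
neighbourhood, and the noise multiplies $V$ by at most~$\rho^2$. This alone is
too weak, because the initial window has $n\approx t^d$ sites and $V$ can start
near~$\abs{S}^n$. The key point is that the noise also contracts the
\emph{logarithm} of $V$, by a factor $1-1/m$ with $m=O(\log n)$. The large
initial value is therefore gone after $O(\log^2n)$ steps.

\begin{theorem}
\label{thm:main}
Let $\Phi$ be a surjective CA on $S^{\ZZ^d}$ followed by an additive noise
satisfying~\eqref{eq:gap}, for instance any positive additive noise. Then
$\lambda\Phi=\lambda$. Moreover, there is a constant $C$, depending only on
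$\abs{S}$ and $\rho$, such that for every measure $\mu$, every window $A$ and
every $t\geq0$,
\begin{equation}
\label{eq:main}
	\norm{\mu\Phi^t-\lambda}_A\leq\rho^{\,t-C\log^2(2n)},
	\qquad\text{where } n\isdef\abs{\Nb^t(A)}\leq\abs{A}(2rt+1)^d .
\end{equation}
In particular, $\Phi$ is uniformly ergodic.
\end{theorem}

\subsection{The $\chi^2$-distance}

For a window $A$, let $\Gamma_A$ be the set of functions
$\gamma(x)=\prod_{i\in A}\psi_i(x_i)$, where the $\psi_i$ are characters of $S$,
not all equal to~$1$. In $L^2(\lambda)$, these $\abs{S}^{\abs{A}}-1$ functions
form an orthonormal basis of the space of functions of $x_A$ with mean zero. Let
$\Hc_A$ be the unit ball of that space, that is, the set of complex functions
$h$ of $x_A$ with $\lambda(h)=0$ and $\lambda(\abs{h}^2)\leq1$. Define
\begin{equation}
\label{eq:V}
	V_A(\mu)\isdef\sum_{\gamma\in\Gamma_A}\abs{\mu(\gamma)}^2
	=\max_{h\in\Hc_A}\abs{\mu(h)}^2 .
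\end{equation}
The two expressions agree because each is the squared norm of the linear form
$h\mapsto\mu(h)$ on that space. Taking $h=\mathbf{1}_E-\lambda(E)$ in the
maximum, and using $\abs{\mu(\gamma)}\leq1$ in the sum, we get
\begin{equation}
\label{eq:bounds}
	\norm{\mu-\lambda}_A^2\leq V_A(\mu)\leq\abs{S}^{\abs{A}} .
\end{equation}

\subsection{The effect of a surjective CA on the $\chi^2$-distance}

The first lemma is the balance theorem~\cite{Hed,MK}. It is the only place where
surjectivity is used directly.

\begin{lemma}
\label{lem:balance}
If $F$ is a surjective CA, then $F\lambda=\lambda$.
\end{lemma}
\begin{proof}
Fix a window $A$ and $u\in S^A$. Choose $\ell$ such that $\Nb(A)$ fits in a cube
of side~$\ell$. A cube $B$ of side $j\ell$ contains $j^d$ disjoint translates
of~$\Nb(A)$. Let $E$ be the event that $u$ appears on each of the corresponding
translates of~$A$. It is a disjoint union of cylinders with base~$B$. The
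pre-image of each such cylinder is non-empty, and so contains a cylinder with
base~$\Nb(B)$. Together with independence, this gives
\[
	\left(\frac{\lambda(F^{-1}[u])}{\lambda([u])}\right)^{j^d}
	=\frac{\lambda(F^{-1}E)}{\lambda(E)}
	\geq\abs{S}^{-\abs{\Nb(B)\setminus B}} .
\]
Since $\abs{\Nb(B)\setminus B}=o(j^d)$ as $j\to\infty$, we obtain
$\lambda(F^{-1}[u])\geq\lambda([u])$. Both sides sum to $1$ over $u\in S^A$, so
equality holds.
\end{proof}

\begin{lemma}
\label{lem:ca}
If $F$ is a surjective CA, then $V_A(F\mu)\leq V_{\Nb(A)}(\mu)$ for every
measure $\mu$ and window~$A$.
\end{lemma}
\begin{proof}
If $h\in\Hc_A$, then $h\circ F\in\Hc_{\Nb(A)}$ by Lemma~\ref{lem:balance}, and
$(F\mu)(h)=\mu(h\circ F)$.
\end{proof}

\subsection{The effect of noise on the $\chi^2$-distance}

\begin{lemma}
\label{lem:noise}
Assume~\eqref{eq:gap}. Let $A$ be a window and let $m\geq2$ satisfy
$\abs{A}\,\abs{S}\,\rho^{2m}\leq\frac12$. Then, for every measure~$\nu$,
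\[
	V_A(\nu\Theta)\leq\rho^2\,V_A(\nu)
	\qquad\text{and}\qquad
	V_A(\nu\Theta)\leq V_A(\nu)^{1-1/m} .
\]
\end{lemma}
\begin{proof}
For $\gamma\in\Gamma_A$ with factors $\psi_i$, put
$\alpha_\gamma\isdef\prod_{i\in A}\abs{\widehat{q}(\psi_i)}^2$ and
$\beta_\gamma\isdef\abs{\nu(\gamma)}^2$. Since
$\gamma(x+Z)=\gamma(x)\gamma(Z)$, we have
$\abs{(\nu\Theta)(\gamma)}^2=\alpha_\gamma\beta_\gamma$. The first claim follows
from $\alpha_\gamma\leq\rho^2$. For the second, H\"older's inequality gives
\begin{equation}
\label{eq:holder}
	\sum_\gamma\alpha_\gamma\beta_\gamma
	\leq\Big(\sum_\gamma\alpha_\gamma^m\beta_\gamma\Big)^{1/m}
		\Big(\sum_\gamma\beta_\gamma\Big)^{1-1/m} .
\end{equation}
The first factor on the right is less than $1$, because $\beta_\gamma\leq1$ and
\[
	\sum_{\gamma\in\Gamma_A}\alpha_\gamma^m
	=\Big(\sum_\psi\abs{\widehat{q}(\psi)}^{2m}\Big)^{\abs{A}}-1
	\leq\big(1+\abs{S}\rho^{2m}\big)^{\abs{A}}-1
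	\leq e^{1/2}-1<1 . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $F$ and $\Theta$ preserve $\lambda$, hence so does~$\Phi$. Fix $\mu$, $A$
and $t$. Let $m\geq2$ be the least integer with
$n\abs{S}\rho^{2m}\leq\frac12$, and set
\[
	v_s\isdef V_{\Nb^{t-s}(A)}(\mu\Phi^s),\qquad 0\leq s\leq t .
\]
All these windows have at most $n$ sites. By~\eqref{eq:bounds} and
Lemmas~\ref{lem:ca} and~\ref{lem:noise},
\[
	v_0\leq\abs{S}^n,\qquad
	v_{s+1}\leq v_s^{\,1-1/m},\qquad
	v_{s+1}\leq\rho^2v_s
	\qquad(0\leq s<t).
\]
Let $k\isdef\lceil m\log n\rceil$, so that $n(1-1/m)^k\leq1$. If $t\geq k$, then
$k$ applications of the first recursion give $v_k\leq\abs{S}$, and $t-k$
applications of the second give
\[
	\norm{\mu\Phi^t-\lambda}_A^2\leq v_t\leq\abs{S}\,\rho^{2(t-k)} .
\]
If $t<k$, the bound on $\norm{\mu\Phi^t-\lambda}_A^2$ is trivial, since it
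exceeds~$1$. Finally, $m=O(\log(2n))$ and thus $k=O(\log^2(2n))$, with constants
depending only on $\abs{S}$ and~$\rho$. This proves~\eqref{eq:main}.
\end{proof}

\begin{remark}
\label{rem:sharp}
Let $F$ be the identity and let $\mu$ be the point mass at the all-zero
configuration. The mean of $\psi(x_0)$ under $\mu\Phi^t$ is
$\widehat{q}(\psi)^t$, so
$\norm{\mu\Phi^t-\lambda}_{\{0\}}\geq\frac12\abs{\widehat{q}(\psi)}^t$ for
$\psi\neq1$. Thus, in a statement about all surjective CA,
assumption~\eqref{eq:gap} is necessary, and the base of the exponential cannot be
smaller than $\max_{\psi\neq1}\abs{\widehat{q}(\psi)}$.
\hfill$\Diamond$
\end{remark}

\section{Extensions}
\label{sec:ext}

\subsection{Permutation noise and invariant Bernoulli measures}

The argument does not depend on having a group structure on~$S$. A general PCA
draws the new symbols independently, the one at site $i$ from a distribution
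$\varphi\big((x_{i+j})_{j\in\Nb}\big)(\cdot)$. It has \emph{positive rates} if
$\varphi>0$. The next statement is \cite[Thm.~1]{MT}, with a weaker dependence
on the window. The decomposition $\Phi=\Psi\Theta$ in its proof is taken from
that paper.

\begin{proposition}
\label{prop:bernoulli}
Let $\Phi$ be a positive-rate PCA that preserves a Bernoulli measure
$\lambda_p=p^{\otimes\ZZ^d}$. Then~\eqref{eq:main} holds with $\lambda_p$ in
place of $\lambda$, for some $\rho\in(0,1)$ and $C$ depending on $\Phi$ and~$p$.
\end{proposition}
\begin{proof}
Positivity of $\varphi$ forces $p>0$; put $K\isdef1/\min p$. Choose
$\rho\in(0,1)$ such that $\varphi(u)(b)\geq(1-\rho)p(b)$ for all $u$ and~$b$.
Then $\Phi=\Psi\Theta$, where $\Psi$ is the PCA with local rule
$\big(\varphi-(1-\rho)p\big)/\rho$, and $\Theta$ keeps each symbol with
probability $\rho$ and otherwise redraws it from~$p$.

In place of the characters, use an orthonormal basis of $L^2(p)$ containing the
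constant~$1$. Its elements satisfy $\abs{\psi}^2\leq K$. Define $\Gamma_A$,
$\Hc_A$ and $V_A$ as before, relative to $\lambda_p$, and let $\deg\gamma$ be the
number of non-constant factors of~$\gamma$. For every measure $\nu$, we have
\[
	(\nu\Theta)(\gamma)=\rho^{\deg\gamma}\nu(\gamma)
	\qquad\text{and}\qquad
	\abs{\nu(\gamma)}^2\leq K^{\deg\gamma} .
\]
Taking $\nu=\lambda_p\Psi$ in the identity shows that
$(\lambda_p\Psi)(\gamma)=0$ for all $A$ and all $\gamma\in\Gamma_A$. Hence
$\lambda_p\Psi=\lambda_p$. Since $\abs{\Psi h}^2\leq\Psi\abs{h}^2$, the operator
$\Psi$ maps $\Hc_A$ into $\Hc_{\Nb(A)}$, and so
$V_A(\mu\Psi)\leq V_{\Nb(A)}(\mu)$.

In~\eqref{eq:holder} we now have $\alpha_\gamma=\rho^{2\deg\gamma}$, and
\[
	\sum_\gamma\alpha_\gamma^m\beta_\gamma
		\leq\big(1+K\abs{S}\rho^{2m}\big)^{\abs{A}}-1,
	\qquad
	\sum_\gamma\beta_\gamma\leq\big(K\abs{S}\big)^{\abs{A}} .
\]
Thus~\eqref{eq:bounds}, Lemma~\ref{lem:noise} and the iteration in
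Section~\ref{sec:proof} hold with $K\abs{S}$ in place of~$\abs{S}$.
\end{proof}

A permutation noise preserves~$\lambda$. By Lemma~\ref{lem:balance} and
Proposition~\ref{prop:bernoulli}, every surjective CA with positive permutation
noise is therefore uniformly ergodic. This covers \cite[Rem.~4.8]{MST}. As
permutive CA are surjective, it also covers \cite[Thm.~3.16]{MST}.

\subsection{Amenable groups}

Remark~4.7 of~\cite{MST} notes that the shift-invariant statement extends to any
countable amenable group~$G$. Here $(Fx)_g=f\big((x_{gj})_{j\in\Nb}\big)$, the
finite set $\Nb\subseteq G$ contains the identity, $\Nb(A)\isdef A\Nb$, and
shifts are left translations. The sets $\Nb^t(A)$ may now grow exponentially, so
we apply~\eqref{eq:holder} on a fixed large window.

\begin{proposition}
\label{prop:amenable}
Let $\Phi$ be a surjective CA on $S^G$ followed by an additive noise
satisfying~\eqref{eq:gap}. Then $\lambda\Phi=\lambda$, and $\mu\Phi^t\to\lambda$
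weakly for every shift-invariant measure~$\mu$.
\end{proposition}
\begin{proof}
Let $J$ run through a F{\o}lner sequence, so that
$\abs{JA\setminus J}=o(\abs{J})$ for each window~$A$. All but $o(\abs{J})$
elements $g\in J$ satisfy $gA\subseteq J$, and a given $gA$ meets $g'A$ for at
most $\abs{A}^2$ elements~$g'$. Hence $J$ eventually contains at least
$\abs{J}/(2\abs{A}^2)$ disjoint translates of~$A$. Applying this to $\Nb(A)$, we
see that the proof of Lemma~\ref{lem:balance} works with $B=J$. So
Lemma~\ref{lem:ca} holds and $\lambda\Phi=\lambda$.

Put $R_J(\nu)\isdef\log\big(1+V_J(\nu)\big)$ and
$c_J\isdef\abs{\Nb(J)\setminus J}\log\abs{S}$. By Parseval's identity,
$e^{R_J(\nu)}=\abs{S}^{\abs{J}}\sum_{u\in S^J}\nu([u])^2$. The last sum does not
increase when the window is enlarged, so $R_{\Nb(J)}\leq R_J+c_J$. Combining
this with Lemma~\ref{lem:ca} and with~\eqref{eq:holder}, in which we now include
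the term $\gamma=1$, we get
\[
	R_J(\nu\Phi)\leq\tfrac1m\abs{J}\,\abs{S}\,\rho^{2m}
		+\big(1-\tfrac1m\big)R_J(\nu)+c_J
\]
for all $\nu$ and all $m\geq2$. By iteration, any accumulation point $\pi$ of
$(\mu\Phi^t)$ satisfies $R_J(\pi)\leq\abs{J}\,\abs{S}\,\rho^{2m}+mc_J$. Since
$c_J=o(\abs{J})$ and $m$ is arbitrary, $R_J(\pi)=o(\abs{J})$.

Let $h$ be a real function of $x_A$, and let $H$ be a sum of
$M\geq\abs{J}/(2\abs{A}^2)$ translates of $h$ that depend on disjoint subsets
of~$J$. As $\pi$ is shift-invariant, the inequalities of Jensen and
Cauchy--Schwarz give
\[
	e^{2M\pi(h)}\leq\pi(e^H)^2
	\leq e^{R_J(\pi)}\lambda(e^{2H})
	=e^{R_J(\pi)}\lambda(e^{2h})^M .
\]
Taking $M$-th roots and passing to the limit in $J$, we find
$2\pi(h)\leq\log\lambda(e^{2h})$. Replace $h$ with $sh$ and let $s\to0$ from
either side to obtain $\pi(h)=\lambda(h)$. Thus $\pi=\lambda$, and convergence
follows by compactness.
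\end{proof}

\section{Open problems}
\label{sec:open}

Our proof needs a product measure that is preserved by both the dynamics and the
noise. It therefore does not settle the following case of
\cite[Problem~6]{MST}.

\begin{openproblem}
Can a surjective CA be non-ergodic when its symbols are perturbed independently
according to a positive stochastic matrix that is not doubly stochastic?
\end{openproblem}

For positive noise on graphs of subexponential growth, shift-invariance of the
initial measure is not needed~\cite{MT}. We do not know how far this extends.

\begin{openproblem}
For which amenable groups does Proposition~\ref{prop:amenable} hold for all
initial measures?
\end{openproblem}

\end{document}
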